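# Noisy Cellular Automata: Exact Simulation, Thresholds and Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves an exact threshold theorem, for classical and quantum systems in every dimension. Consider a lattice of bits or qubits that runs a periodic pattern of nearest-neighbour gates, including coins of adjustable bias. Its noise is known, local and weaker than a constant, and may be correlated, coherent and gate-dependent. We show that this device simulates *with zero error*, on the infinite lattice and for all time, every stochastic or quantum cellular automaton whose step ends with independent noise of some rate $\delta>0$. The rate $\delta$ may be far below that of the device, and the overhead is polylogarithmic in $1/\delta$. For depolarizing devices we show that no other automaton can be simulated. For weakly noisy devices, this answers the two questions with which Arrighi, Schabanel and Theyssier motivated the theory of stochastic simulation.

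## 1 Introduction

**A motivation: noise simulating noise.** Arrighi, Schabanel and Theyssier [1] open their study of stochastic cellular automata (CA) with two questions. Under what conditions does one noisy system simulate another exactly? Can a noisy quantum computer be used in this way on a noisy quantum system? Their hope is that the faults of the simulator can play the part of the randomness of the target.

They define simulation for classical automata, find an arithmetic obstruction to universality, and build partially universal automata. These simulators compute without faults and draw random symbols only when they need them. The motivating case, in which every part of the simulator is noisy, is left open, and so is the quantum case.

**A challenge: a small error is not a zero error.** The usual response to noise is fault tolerance, classical [2, 3, 4, 5] or quantum [6, 7, 8, 9], and recently autonomous [10]. It makes the logical error small, but does not prescribe its law. This matters on an infinite lattice, where an arbitrarily small change of rule can break a symmetry or move an automaton off its critical point. The logical process is in general not even Markovian, because the syndrome acts as a hidden memory [11]. Approximate Markov models are constructed in [12].

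Several works study noisy hardware as a simulator of open systems. Guimarães et al. [13] adjust the noise by statistical post-processing. Kashyap et al. [14] bound the error on local observables, for bounded times or under rapid mixing. The closest work is that of Dambal, Taylor and Zhang [15]. They mix the logical channels of one round of error correction, and match a target channel when it lies in the convex hull of those available. Over many rounds, they add up the errors of the rounds. None of these results gives an exact simulation of an extended system by a device all of whose parts are noisy.

**Results on exact simulation.** Say that an automaton has *noise floor* $\delta$ if its step can be written so that it ends by randomizing each cell independently with probability $\delta$. We prove that below a constant noise threshold, a device simulates exactly every automaton that has a noise floor (Theorem 7). The threshold does not depend on the automaton. The overhead is polylogarithmic in $1/\delta$, and involves no system size, running time or accuracy.

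Classically, a fixed function applied to blocks of the device yields exactly the law of the target's whole space-time diagram. This covers every probabilistic CA with positive rates, such as Toom's rule or a stochastic Ising automaton at its critical point. In the quantum case, every experiment on the simulated cells has exactly the right statistics, even if it intervenes at several times.

For a depolarizing device the noise floor is also necessary, so the automata that it simulates are completely characterized (Theorem 8). A logarithmic overhead cannot be avoided, and neither can knowledge of the noise (Section 6.1). The adjustable coins are what removes the arithmetic obstruction of [1]. Unlike [4, 10], we take the periodic schedule of gates as given. We make no attempt to obtain a realistic value of the threshold.

**Methods.** There are two new tools. The *tuning lemma* corrects a noisy circuit exactly, using noisy parts only. The *memory lemma* cancels exactly the influence of the syndrome on the logical process. With them, a device of noise rate $\varepsilon$ simulates exactly a device of noise rate $\varepsilon^2$, at constant cost.

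Other ingredients are borrowed. The fault-tolerant gadgets are those of [2, 8, 9]. Lemma 12 is a variant of the interface results of Christandl and Müller-Hermes [16]; see also [17]. Convexity arguments about noise appear in [18, 15]. Moving noise between gates and wires goes back to Dobrushin and Ortyukov [19]. Our notion of simulation follows Markov functions [20] and the operational Markov condition of [21].

**Plan.** Section 2 fixes notation. Section 3 gives the model and states the two theorems. Section 4 turns approximate circuits into exact ones. Section 5 passes from circuits to the lattice. Section 6 proves the theorems, and Section 7 lists open problems.

## 2 Standard Definitions

*The classical and quantum cases are treated together. We say so whenever they differ.*

A *wire* is a bit or a qubit. Let $\mathcal P=\{I,Z\}$ for bits and $\mathcal P=\{I,X,Y,Z\}$ for qubits, and let $V$ be the real span of these Pauli matrices. The states of $n$ wires are the density matrices in $V^{\otimes n}$. For bits these are probability vectors. We write classical values as signs $\pm1$.

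A *map* is a linear map $V^{\otimes n}\to V^{\otimes n'}$. It is *TP* if it preserves the trace. It is a *channel* if it is also completely positive, which for bits means that it is a stochastic matrix. Composition is written by juxtaposition. We use the diamond norm; in fixed dimension all norms are equivalent.

The channel $\Omega$ discards its input and outputs the maximally mixed state. The *depolarizing channel* on one wire is $\Delta_\varepsilon=(1-\varepsilon)\mathrm{id}+\varepsilon\Omega$. A channel $K$ is *$\kappa$-positive* if $K-\kappa\Omega$ is completely positive. The Choi matrix of $\Omega$ is positive definite, which gives the following.

**Fact 1.** For each $n$ there is $c>0$ such that every TP map on $n$ wires within $c\kappa$ of a $\kappa$-positive channel is a $(\kappa/2)$-positive channel.

A *coin* of bias $p\in[0,1]$ overwrites a wire with a sign that equals $-1$ with probability $p$. A *reset* is a coin of bias $0$. The *basic gates* are the coins together with:

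- for bits, all deterministic maps on one or two wires;
- for qubits, the identity, swap, CNOT, Hadamard and $\pi/8$ gates.

A channel is *elementary* if it is computed exactly by a noiseless circuit of basic gates whose only coins are resets. Wires may be added and discarded. A *polytope* is the convex hull of finitely many elementary channels.

**Fact 2.**

1. Some polytope contains a neighbourhood of $\Omega$ in the space of TP maps on $n$ wires.
2. For each polytope there is one elementary channel with additional control inputs, such that feeding the controls with independent coins of suitable biases gives any member of the polytope.

*Proof.* (1) For bits, the set of all channels is a polytope. For qubits, take Pauli strings $P\neq I$ and $Q$. Measure $Q$, and on outcome $x$ prepare $2^{-n}(I\pm xP)$. This elementary channel is $\rho\mapsto\Omega(\rho)\pm2^{-n}\mathrm{tr}(Q\rho)P$. The second terms span all the directions of the space of TP maps.

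(2) Let $C_1,\dots,C_s$ be the vertices. Measure $s$ controls and apply $C_i$, where $i$ is the first control equal to $-1$, or $i=s$ if there is none. Suitable biases give any law for $i$. The channel is elementary, because Toffoli gates and controlled swaps are: swap the input into the $i$-th of $s$ registers, run each vertex on its own register, and swap the $i$-th result out. ∎

## 3 Automata, Devices and Simulation

### 3.1 The simulated systems

Each site of $\mathbb Z^d$ carries a *cell*, made of a fixed number of wires. A state of the lattice is a consistent family of states of its finite subsets. Infinite tensor products of TP maps act on such families, since each finite marginal involves only finitely many factors.

**Definition 3.** A *layer* partitions the lattice into single cells and pairs of adjacent cells, and applies a channel to each part. The partition and the channels are periodic. An *automaton* adds finitely many working wires to each cell, applies finitely many layers, and discards the working wires.

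Channels on sets of bounded diameter fit this definition, since their inputs can be swapped into one cell and back. The stochastic CA of [1] on an alphabet $\{0,1\}^q$ are therefore automata: draw the random symbols, copy states and symbols to the neighbours, and apply the local rule. Reversible quantum CA are automata by [22]. So are the open quantum CA obtained from them by adding and discarding local ancillas.

**Definition 4.** Let $N_\delta=(1-\delta)\mathrm{id}+\delta\Omega$ on one cell, and write $N_\delta$ also for its tensor product over all cells. An automaton $A$ has *noise floor* $\delta\in(0,1)$ if $A=N_\delta G$ for some automaton $G$.

A floor $\delta$ implies every smaller floor. We will use the identity

$$K=N_\delta K',\qquad K'=\frac{K-\delta\Omega}{1-\delta},\tag{1}$$

where $K$ is a $\delta$-positive channel whose output is one cell, so that $K'$ is a channel. It shows that independent depolarization of the wires gives a floor. It also shows that a correlation-free CA, that is, a usual probabilistic CA, has a floor if all its transition probabilities are positive. The converse is clear.

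### 3.2 The simulators

**Definition 5.** A *device* has one wire at each site. A *program* is a finite sequence of layers of basic gates, and its *length* is the number of layers.

The device has noise of *range* $r$ and *strength* at most $\varepsilon$ if, after each layer, a channel $\mathcal N_x$ with $\|\mathcal N_x-\mathrm{id}\|\le\varepsilon$ acts on each cube $x+[-r,r]^d$. The classes of $x$ modulo $2r+1$ take turns in a fixed order. The channel $\mathcal N_x$ is a function of the class of $x$ and of the pattern of gates that meet its cube. It depends continuously on the biases of the coins.

A program together with its noise is itself an automaton. Idle wires and coins are noisy, and there is no noiseless classical computer. Noise acts after the gates, so a reset does forget the previous content of its wire.

### 3.3 Exact simulation

**Definition 6.** An automaton $B$ *simulates* $A$ *at scale* $\ell$ if the following holds. Group the cells of $B$ into cubes of side $\ell$. A fixed unitary (for bits, a bijection) identifies each cube with $L\otimes J$, where $L$ is a cell of $A$. There is a state $\tau$ of $J$ such that

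$$\mathrm{tr}_J\,F_kB\cdots F_1B\,\bigl(\rho\otimes\tau^{\otimes\mathbb Z^d}\bigr)=F_kA\cdots F_1A\,(\rho)\tag{2}$$

for every $k$, every state $\rho$, and all maps $F_1,\dots,F_k$ acting on finitely many of the cells $L$.

Simulation is transitive, and scales multiply. For bits, let $F_i$ multiply by the indicator of a pattern. Then (2) says that the projection onto $L$ of the space-time diagram of $B$ has exactly the law of the diagram of $A$.

The projections of [1] must commute with the dynamics from *every* configuration. Definition 6 relaxes this, and it has to. Under noise $\Delta_\varepsilon$, two configurations that differ in one bit lead to laws within a factor $(2/\varepsilon)^2$ of each other. A projection in the sense of [1] could thus never produce the automaton $N_\delta$ with $\delta\ll\varepsilon^2$.

**Theorem 7 (Exact threshold theorem).** *For all $d\ge1$ and $r\ge0$ there is $\varepsilon_0>0$ with the following property. Take any classical (resp. quantum) device on $\mathbb Z^d$ with noise of range $r$ and strength at most $\varepsilon_0$. Every classical (resp. quantum) automaton $A=N_\delta G$ is simulated by a program of this device.*

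*The scale and the length of the program are at most $C\log^c(2/\delta)$. Here $c$ depends only on $d$, and $C$ depends only on $d$, $r$, and the numbers of layers and of wires per cell used by $G$.*

**Theorem 8 (Characterization).** *Suppose that the noise of the device is $\Delta_\varepsilon$ on every wire, with $0<\varepsilon\le\varepsilon_0/2$. Then some program simulates $A$ if and only if $A$ has a noise floor. In particular, a correlation-free CA can be simulated if and only if all its transition probabilities are positive.*

## 4 From Approximate to Exact

It is convenient to enlarge the set of gates for a while. For $P,Q\in\mathcal P\setminus\{I\}$, define two channels on two wires:

- $\mathrm{probe}_Q$ measures $Q$ on the first wire and overwrites the second wire with the outcome;
- $\mathrm{write}_P$ reads a sign $y$ on the second wire and overwrites the first wire with $(I+yP)/2$.

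Fix polytopes $\Gamma_1$ and $\Gamma_2$ of one-wire and two-wire channels that contain the basic gates. We require $\Gamma_2$ to contain the probes, the writes, and $g\otimes\mathrm{id}$ for all $g\in\Gamma_1$, and to be closed under exchanging the two wires. The members of $\Gamma_1$ and $\Gamma_2$ are the *reference gates*.

This section ignores geometry. A *circuit* consists of layers of reference gates on finitely many wires, any two of which may interact. Wires that are not inputs are overwritten before use, and wires that are not outputs are discarded. *At noise $\eta$*, every wire undergoes $\Delta_\eta$ after every layer. A circuit is *closed* if its first layer leaves the inputs idle, its last layer leaves the outputs idle, and both layers apply $\Omega$ to every other wire.

### 4.1 Tuning a noisy circuit

The next lemma moves the channel of a circuit to any nearby map. The price is a little independent noise on its inputs and outputs.

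**Lemma 9 (Tuning).** *Fix $n$ and put $a=2n^2+1$. Let $\theta>0$ be small enough and let $0\le\eta\le\theta$. There are one-wire channels $M,W=\mathrm{id}+O(\theta)$, depending only on $n,\eta,\theta$, with the following property.*

*Suppose that a circuit of depth $T$, with $n$ inputs and $n$ outputs, computes $H$ at noise $\eta$, and that $\eta T\le1$. Then for every TP map $K$ with $\|K-H\|\le\theta^a$, a closed circuit computes exactly $W^{\otimes n}KM^{\otimes n}$ at noise $\eta$. The numbers of wires and layers added depend only on $n$.*

*Moreover, the new circuit contains a family of coins with means $w_j\in[-\frac12,\frac12]$, $j\in\mathcal I$. As a function of $w\in[-1,1]^{\mathcal I}$, its channel is the restriction of a homeomorphism from $\mathbb R^{\mathcal I}$ onto the space of TP maps.*

*Outline of the proof.* For each matrix entry of the channel, we read the input weakly, multiply the reading by a coin, and write the product weakly on the output. The effect of the coins on the entries is triangular.

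*Proof.* All constants depend only on $n$. The *support* of a Pauli string $P$ is $\{i:P_i\ne I\}$, and $|P|$ is its size. Let $\mathcal I$ be the set of pairs $j=(P^j,Q^j)$ of strings of length $n$ with $P^j\neq I$. The numbers $K_j=\mathrm{tr}\bigl(P^jK(Q^j)\bigr)$ are affine coordinates on the space of TP maps.

*The circuit.* Each $j$ has its own side wires, including a coin $c_j$ of mean $w_j$. Between the first and last layers there are four phases.

1. There is one layer for each $j$. For each $i$ in the support of $Q^j$, apply $\mathrm{probe}_{Q^j_i}$ to input $i$ and a side wire with probability $\theta$. Otherwise put a fair sign on that side wire. Call the resulting sign $x_{j,i}$.
2. Run the given circuit.
3. For each $j$, prepare signs $y_{j,i}$ indexed by the support of $P^j$. All but one are fair. The last is computed by successive multiplications, so that $\prod_iy_{j,i}=c_j\prod_ix_{j,i}$.
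4. There is one layer for each $j$. For each $i$ in the support of $P^j$, apply $\mathrm{write}_{P^j_i}$ to output $i$ and $y_{j,i}$ with probability $\theta$.

Each random choice in phases 1 and 4 is a single reference gate.

*Its channel.* The side wires hold classical signs, and the noise flips each of them with probability $\eta/2$ per layer. For a fixed set of flips, the tuple $y_j$ read in phase 4 is uniform among the tuples with product $\pm c_j\prod_ix_{j,i}$. The sign is the parity of the flips that fall in a fixed set of $O(T+1)$ locations. Given the $x$'s, the tuples $y_j$ are therefore independent, with laws

$$2^{-|P^j|}\Bigl(1+\lambda_jw_j\prod_ix_{j,i}\prod_iy_{j,i}\Bigr).$$

Here $\lambda_j=(1-\eta)^{O(T+1)}$ is bounded below, since $\eta T\le1$. Expand the product of these laws and sum over all signs. The circuit computes

$$H(w)=\sum_{S\subseteq\mathcal I}\Bigl(\prod_{j\in S}\lambda_jw_j\Bigr)\,W_S\,H\,M_S.\tag{3}$$

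The maps $M_S$ and $W_S$ are tensor products of one-wire maps. On each wire they are compositions of copies of $\Delta_\eta$ with the following factors, one for each probe or write on that wire.

| | $j\notin S$ | $j\in S$ |
|---|---|---|
| probe of $Q$, in $M_S$ | $\rho\mapsto(1-\frac\theta2)\rho+\frac\theta2Q\rho Q$ | $\rho\mapsto\frac\theta2(Q\rho+\rho Q)$ |
| write of $P$, in $W_S$ | $\Delta_\theta$ | $\rho\mapsto\frac\theta2\mathrm{tr}(\rho)P$ |

The factors in the column $j\notin S$ are channels. Like $\Delta_\eta$, they are diagonal in the basis $\mathcal P$, with eigenvalues $1-O(\theta)$. Each of them occurs equally often on every wire. Hence $M_\varnothing=M^{\otimes n}$ and $W_\varnothing=W^{\otimes n}$, with $M$ and $W$ as announced.

*Triangularity.* Fix a coordinate $(P,Q)$ and a set $S\ne\varnothing$. The write factor of an index $j\in S$ outputs a traceless matrix, and it annihilates traceless matrices. So the term $S$ contributes to this coordinate only if the strings $P^j$, $j\in S$, have disjoint supports, and $P$ agrees with each of them on its support. Thus either $|P^j|<|P|$ for all $j\in S$, or $S=\{j\}$ and $P^j=P$.

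Consider the second case. For every matrix $\sigma$, the number $\mathrm{tr}(P\,W_S(\sigma))$ is $\mathrm{tr}\,\sigma$ times a factor of order $\theta^{|P|}$. Since $H$ is TP, it remains to compute $\mathrm{tr}\,M_S(Q)$, which is a product over the wires. A wire outside the support of $Q^j$ contributes $\mathrm{tr}\,Q_i$. A wire inside it contributes $\theta(1-O(\theta))\,\mathrm{tr}(Q^j_iQ_i)$. The product vanishes unless $Q=Q^j$, and is then of order $\theta^{|Q|}$.

We have shown that

$$H(w)_j-H(0)_j=\gamma_jw_j+f_j(w),\qquad 1/\gamma_j=O(\theta^{-2n}).$$

The polynomial $f_j$ has bounded coefficients and no constant term. It involves only the $w_{j'}$ with $|P^{j'}|<|P^j|$. Such a system has a unique solution for every left-hand side, and this solution is polynomial in the left-hand side. This gives the homeomorphism.

For the target $W^{\otimes n}KM^{\otimes n}$, the left-hand sides are $O(\theta^a)$. Induction on $|P^j|$ gives $w_j=O(\theta^{a-2n|P^j|})=O(\theta)$. So $|w_j|\le\frac12$ for small $\theta$. ∎

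**Corollary 10 (Exact synthesis).** *Fix $n$, let $\kappa>0$ be small enough, and let $0\le\eta\le\kappa^{2a+1}$. Every $\kappa$-positive channel $K$ on $n$ wires is computed exactly at noise $\eta$ by a closed circuit of the kind given by Lemma 9. Its width depends only on $n$. Its depth depends only on $n$ and $\kappa$, and is $O(\log^4(1/\kappa))$.*

*Proof.* Take $\theta=\kappa^2$. By Fact 1, the map $K'=(W^{-1})^{\otimes n}K(M^{-1})^{\otimes n}$ is a channel. Approximate it within $\theta^a/2$ by a noiseless circuit of bounded width and depth $T=O(\log^4(1/\kappa))$. For qubits this follows from Stinespring dilation and the Solovay–Kitaev theorem [23], and for bits from Fact 2. Pad the circuit so that $T$ does not depend on $K$. The noise changes its channel by $O(\eta T)\le\theta^a/2$. Now apply Lemma 9 to $K'$. ∎

### 4.2 Pushing the noise to the boundary

Corollary 10 needs a target that is much noisier than the circuit. To go the other way we use fault tolerance. View $\Delta_\eta$ as a random Pauli error (for bits, a flip) that occurs with probability at most $\eta$. Call each occurrence a *fault*.

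**Fact 11 (Fault-tolerant gadgets).** For each $t$ there is a code for one wire, with elementary channels $\mathrm{Enc}$ and $\mathrm{Dec}$ such that $\mathrm{Dec}\,\mathrm{Enc}=\mathrm{id}$. There is a correction circuit $\mathrm{EC}$ on one block, and for each elementary channel $C$ there is a circuit $\widetilde C$ on blocks. They satisfy the following.

1. Without faults, $\mathrm{Enc}\,\mathrm{Dec}\,\mathrm{EC}=\mathrm{EC}$ and $\mathrm{EC}\,\mathrm{Enc}=\mathrm{Enc}$.
2. Run $\mathrm{EC}$ on each input block, then $\widetilde C$, then any number of copies of $\mathrm{EC}$ on each output block, with at most $t$ faults in all. Then apply a perfect $\mathrm{Dec}$ to each output block. The result is $C\circ\bigotimes_i(\mathrm{Dec}\,\mathrm{EC}_i)$, where $\mathrm{EC}_i$ is the first correction on input $i$, with its faults.

For bits, use the repetition code of length $2t+1$ [2]. To perform a gate, compute each wire of each output block by a private circuit, which copies the input blocks, takes their majorities and evaluates the gate. Let $\mathrm{EC}$ consist of $t+1$ such rounds for the identity gate. One of these rounds has no fault, and after it all wires of the block agree. From then on each fault spoils at most one wire of a block, so every majority is correct.

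For qubits, Fact 11 is the theorem that good extended rectangles are correct, for a code that corrects enough errors [8, §9], [9, §§4–5]. These references allow noiseless classical control, which is known to be dispensable [6].

To remove the noiseless control here, start from gadgets that tolerate a constant multiple of $t$ faults, and unroll their retry loops, which are bounded when the number of faults is. Copy each measurement outcome into a repetition block and apply the classical $\mathrm{EC}$. Do the classical processing as above, and give each classically controlled gate a private copy of its control. A fault in this machinery can at worst falsify one measurement or spoil one gate, and the gadgets tolerate both.

**Lemma 12 (Interfaces).** *Fix $t$ and an elementary channel $C$ from $n'$ wires to $n$ wires. There is a circuit that computes, at noise $\eta$,*

$$\mathrm{Out}^{\otimes n}\,C\,\mathrm{In}^{\otimes n'}+O(\eta^{t+1}),$$

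*where $\mathrm{In}$ and $\mathrm{Out}$ are one-wire channels of the form $\mathrm{id}+O(\eta)$.*

*Proof.* Each input goes through its own copy of an *input stage*, which is an unprotected circuit for $\mathrm{Enc}$ followed by $\mathrm{EC}$. Then comes $\widetilde C$. Each output block goes through its own copy of an *output stage*, which consists of $t+1$ corrections followed by an unprotected circuit for $\mathrm{Dec}$.

For a pattern $f$ of faults in an input stage, let $\mathrm{In}_f$ be that faulty stage followed by a perfect $\mathrm{Dec}$. For a pattern $f$ of at most $t$ faults in an output stage, select the first correction that has no fault. Let $\mathrm{Out}_f$ be a perfect $\mathrm{Enc}$ followed by the part of the faulty stage that comes after this correction. For larger patterns put $\mathrm{Out}_f=\mathrm{id}$. Note that $\mathrm{In}_\varnothing=\mathrm{Out}_\varnothing=\mathrm{id}$.

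Suppose that the whole circuit has at most $t$ faults. By Fact 11(1), we may insert $\mathrm{Enc}\,\mathrm{Dec}$ after each selected correction. By Fact 11(2), the circuit then computes

$$\Bigl(\bigotimes_i\mathrm{Out}_{f_i}\Bigr)\,C\,\Bigl(\bigotimes_i\mathrm{In}_{f'_i}\Bigr),$$

where $f_i$ and $f_i'$ are the patterns in the individual stages. These patterns are independent. The average of this expression over all patterns is therefore $\mathrm{Out}^{\otimes n}C\,\mathrm{In}^{\otimes n'}$, with $\mathrm{Out}=\mathbb E\,\mathrm{Out}_f$ and $\mathrm{In}=\mathbb E\,\mathrm{In}_f$. More than $t$ faults occur with probability $O(\eta^{t+1})$. ∎

**Proposition 13.** *Fix a polytope $\Pi$ of channels on $n$ wires. For all small $\eta>0$ there are one-wire channels $\mathrm{In},\mathrm{Out}=\mathrm{id}+O(\eta)$ such that, for every $K\in\Pi$, a closed circuit computes exactly*

$$\mathrm{Out}^{\otimes n}K\,\mathrm{In}^{\otimes n}$$

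*at noise $\eta$. Its width and depth depend only on $\Pi$.*

*Proof.* Take the elementary channel of Fact 2(2), and replace each control by the majority of $2a+1$ measured inputs. Apply Lemma 12 to this channel, with $t=a$. Add a first layer in which coins feed the additional inputs and the data are idle.

Consider a coin that has passed through the noise and the input interface, and is then measured. The bias of the result is a continuous function of the bias of the coin, and ranges from $O(\eta)$ to $1-O(\eta)$. The bias of a majority therefore ranges from $O(\eta^{a+1})$ to $1-O(\eta^{a+1})$.

So, with suitable coins, the circuit computes $\mathrm{Out}^{\otimes n}K(\mathrm{In}\,\Delta_\eta)^{\otimes n}$ up to an error $O(\eta^{a+1})\le\eta^a$. Apply Lemma 9 with $\theta=\eta$. The final interfaces are $\mathrm{In}\,\Delta_\eta M$ and $W\,\mathrm{Out}$, and they do not depend on $K$. ∎

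## 5 From Local to Global

The *reference device* $\mathcal U_\varepsilon$ has one wire at each site. Its programs are made of layers of reference gates, each followed by $\Delta_\varepsilon$ on every wire.

### 5.1 Laying out a circuit

**Lemma 14.** *For each width $N$ there are $\ell$ and $k$ with the following property. Take a closed circuit of width at most $N$ and depth $T$, with $2m$ inputs and $2m$ outputs, that computes $K$ at noise $\eta=1-(1-\varepsilon)^k$. Mark $m$ sites in each cube of side $\ell$.*

*Then $kT$ layers of $\mathcal U_\varepsilon$, confined to two adjacent cubes, apply $K$ to the marked sites and $\Omega$ to the other sites. If $K=K_1\otimes K_2$, the same holds for $K_1$ within one cube.*

*Proof.* Take $\ell^d\ge N$ and $k=2\ell^d+1$. One cube, or two adjacent cubes, can be covered by a path of nearest neighbours. By odd-even transposition sorting, $k-1$ layers of swaps along this path realize any permutation of its sites.

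Follow each layer of the circuit by such a permutation. Choose it to make the pairs of the next layer adjacent or, at the end, to bring the outputs to the marked sites. The first layer has no pairs. Unused sites receive $\Omega$. Swaps commute with the noise, so each wire undergoes exactly $\Delta_\varepsilon^k=\Delta_\eta$ per layer of the circuit.

Within one cube, take the last $m$ inputs from unmarked sites, and apply $\Omega$ to the last $m$ outputs in the last layer of the circuit. ∎

### 5.2 Codes without hidden memory

**Definition 15.** Let a block of wires be identified with $L\otimes J$, where $L$ is one wire. An *exact code* is a pair of TP maps, $E$ from one wire to the block and $D$ from the block to one wire, such that

$$D\,(F\otimes\mathrm{id}_J)\,E=F\qquad\text{for every map $F$ on $L$.}\tag{4}$$

The maps $E$ and $D$ need not be channels. The device will only ever run products of the form $EKD$.

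**Lemma 16.** *Let $(E,D)$ be an exact code on a cube of side $\ell$, and suppose that $E(I/2)$ is a state. If two automata satisfy $B=E^{\otimes\mathbb Z^d}A\,D^{\otimes\mathbb Z^d}$, then $B$ simulates $A$ at scale $\ell$.*

*Proof.* Taking the trace in (4) gives $\mathrm{tr}\circ F\circ\mathrm{tr}_JE=\mathrm{tr}\circ F$ for all $F$, so $\mathrm{tr}_JE=\mathrm{id}$. Put $\tau=\mathrm{tr}_LE(I/2)$. Applying (4) with $F=\rho\,\mathrm{tr}(\cdot)$ to the input $I/2$ gives $D(\rho\otimes\tau)=\rho$.

A map $F$ on several wires $L$ is a sum of tensor products of one-wire maps. Hence (4) also gives $D^{\otimes\mathbb Z^d}FE^{\otimes\mathbb Z^d}=F$. With these three identities, the left-hand side of (2) collapses to the right-hand side. ∎

An ordinary code under noise satisfies (4) only approximately, because information leaks from $E$ to $D$ through $J$. We cancel this leak by sending an opposite one through a few additional blocks. Put $h=(\dim V)^2$.

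**Lemma 17 (Memory).** *Let $E_0$ and $D_0$ be TP maps to and from $L\otimes J$. Suppose that the linear operator $\Phi:F\mapsto D_0(F\otimes\mathrm{id})E_0$ is within $O(\xi^2)$ of the identity, with $\xi>0$ small. Then there are TP maps $E_1$, from one wire to $1+h$ wires, and $D_1$, from $1+h$ wires to one wire, such that*

$$E_1=(\,\cdot\,)\otimes I/2^h+O(\xi),\qquad D_1=\mathrm{id}\otimes\mathrm{tr}+O(\xi),$$

*and such that $E=E_0^{\otimes(1+h)}E_1$ and $D=D_1D_0^{\otimes(1+h)}$ form an exact code. Its wire $L$ is that of the first block.*

*Proof.* Put $e=\mathrm{tr}_JE_0$. For all $F$ we have $\mathrm{tr}\circ\Phi(F)=\mathrm{tr}\circ Fe$. It follows that $e=\mathrm{id}+O(\xi^2)$, and that $\mathrm{tr}\circ\Phi^{-1}(F)=\mathrm{tr}\circ Fe^{-1}$. Thus the map $\Phi^{-1}(F)-Fe^{-1}$ takes its values in the traceless subspace $V_0$ of $V$.

Fix a basis $\beta_1,\dots,\beta_h$ of $\mathrm{End}(V)$. Every linear operator from $\mathrm{End}(V)$ to $\mathrm{Hom}(V,V_0)$ is uniquely of the form $F\mapsto\sum_i\alpha_iF\beta_i$ with $\alpha_i\in\mathrm{Hom}(V,V_0)$, as one sees on matrix units. Therefore

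$$\Phi^{-1}(F)=Fe^{-1}+\sum_{i=1}^h\alpha_iF\beta_i,\qquad\mathrm{tr}\circ\alpha_i=0,\qquad\alpha_i=O(\xi^2).$$

Let $Z_i$ be $Z$ on the $i$-th of $h$ additional wires, and define

$$E_2(\rho)=2^{-h}\Bigl(e^{-1}(\rho)\otimes I+\xi\sum_i\beta_i(\rho)\otimes Z_i\Bigr),$$

$$D_1(\rho\otimes\sigma)=\rho\,\mathrm{tr}\,\sigma+\xi^{-1}\sum_i\alpha_i(\rho)\,\mathrm{tr}(Z_i\sigma).$$

Both maps are TP. The matrices $I,Z_1,\dots,Z_h$ are orthogonal, so $D_1(F\otimes\mathrm{id})E_2=\Phi^{-1}(F)$.

The TP map $\Lambda=D_0E_0=\Phi(\mathrm{id})$ is $\mathrm{id}+O(\xi^2)$. Put $E_1=\bigl(\mathrm{id}\otimes(\Lambda^{-1})^{\otimes h}\bigr)E_2$. The two estimates hold. For $F$ acting on the wire $L$ of the first block,

$$D\,(F\otimes\mathrm{id})\,E=D_1\bigl(\Phi(F)\otimes\Lambda^{\otimes h}\bigr)E_1=D_1\bigl(\Phi(F)\otimes\mathrm{id}\bigr)E_2=F.\qquad∎$$

### 5.3 Squaring the noise rate

**Theorem 18.** *There are $\theta_0\in(0,\frac12)$, $\ell_0$ and $T_0$, depending only on $d$, with the following property. For $0<\varepsilon\le\theta_0$, every program of $\mathcal U_{\varepsilon^2}$ of length $T$ is simulated at scale $\ell_0$ by a program of $\mathcal U_\varepsilon$ of length $T_0T$.*

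*Proof.* *An outer code.* We first choose $m$, an identification of $m$ wires with $L\otimes J$, and a state $\tau_0$ of $J$. We want $\mathrm{enc}:\rho\mapsto\rho\otimes\tau_0$ and $\mathrm{tr}_J$ to be elementary, and we want

$$\mathrm{tr}_J\,\mathcal E_2\,(F\otimes\mathrm{id})\,\mathcal E_1\,\mathrm{enc}=F\tag{5}$$

whenever the channels $\mathcal E_1$ and $\mathcal E_2$ act within a common set of at most $13$ wires.

For bits, take $m=27$. Let $L$ be the majority, let $J$ be the set of dissenting wires, and let $\tau_0$ be the empty set. All dissent stays within the given $13$ wires, so neither channel changes the majority.

For qubits, take a CSS code of distance at least $27$ that encodes one qubit. For each syndrome $s$, let $P_s$ be the product of a lightest $X$-type and a lightest $Z$-type operator that account for it. Identify $P_s|\overline\psi\rangle$ with $|\psi\rangle\otimes|s\rangle$. A channel on at most $13$ wires sends $\rho\otimes\tau_0$ to $\rho\otimes\tau'$, with $\tau'$ independent of $\rho$. Hence $(F\otimes\mathrm{id})\,\mathcal E_1\,\mathrm{enc}=\mathcal E_1\,\mathrm{enc}\,F$. The same remark applied to $\mathcal E_2\mathcal E_1$ gives (5).

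*A polytope.* Consider two groups of $1+h$ wires, and let two-wire channels act on the first wire of each group. By Fact 2, some polytope $\Pi$ contains both a neighbourhood of $\Omega$ and all the channels

$$(g'g)\otimes\Omega,\qquad g\in\Gamma_2,\qquad g'\in\{\mathrm{id}\otimes\mathrm{id},\ \Omega\otimes\mathrm{id},\ \mathrm{id}\otimes\Omega\}.$$

Apply Proposition 13 to the polytope $\mathrm{enc}^{\otimes(2+2h)}\,\Pi\,\mathrm{tr}_J^{\otimes(2+2h)}$. This fixes a width and a depth, and then $\ell_0$ and $k$ by Lemma 14. None of these depends on $\varepsilon$.

Now put $\eta=1-(1-\varepsilon)^k$, so that $\varepsilon\le\eta\le k\varepsilon$. Using the interfaces of Proposition 13, define

$$E_0=\mathrm{Out}^{\otimes m}\,\mathrm{enc},\qquad D_0=\mathrm{tr}_J\,\mathrm{In}^{\otimes m}.$$

For every $K\in\Pi$, a closed circuit computes exactly $E_0^{\otimes(2+2h)}KD_0^{\otimes(2+2h)}$ at noise $\eta$.

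*An exact code.* In $\Phi(F)=D_0(F\otimes\mathrm{id})E_0$, write each of the $2m$ interfaces as the identity plus a remainder $O(\varepsilon)$, and expand. The term with no remainder is $F$. A term with between $1$ and $13$ remainders is an alternating sum of expressions of the form (5), so it vanishes. Hence $\Phi$ is within $O(\varepsilon^{14})$ of the identity. Lemma 17, with $\xi=\varepsilon^7$, gives maps $E_1,D_1$ and an exact code $(E,D)$.

*The gates.* For $g\in\Gamma_2$, put

$$K=(E_1\otimes E_1)\,\Delta_{\varepsilon^2}^{\otimes2}g\,(D_1\otimes D_1)=\bigl(\Delta_{\varepsilon^2}^{\otimes2}g\bigr)\otimes\Omega+O(\varepsilon^7).$$

The main term is a convex combination of members of $\Pi$, in which $\Omega$ has weight $\varepsilon^4$. Absorbing the remainder into that term replaces $\Omega$ by a TP map $\Omega+O(\varepsilon^3)$. This map lies in $\Pi$ when $\varepsilon$ is small, so $K\in\Pi$. Consequently a closed circuit computes exactly

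$$(E\otimes E)\,\Delta_{\varepsilon^2}^{\otimes2}g\,(D\otimes D).$$

The case $g=\Omega\otimes\mathrm{id}$ shows that $E(I/2)$ is a state.

*The lattice.* Extend the code to a cube of side $\ell_0$, by letting $E$ put $I/2$ on the unmarked sites and letting $D$ discard them. Replace each gate of the given program by its layout from Lemma 14, using $g\otimes\mathrm{id}$ for a one-wire gate $g$. Each noisy layer $A_i$ of the program becomes $E^{\otimes\mathbb Z^d}A_iD^{\otimes\mathbb Z^d}$. Since $DE=\mathrm{id}$, the same holds for the whole program, and Lemma 16 applies. ∎

### 5.4 Removing correlations

We now return to the basic gates and to the general noise of Definition 5.

**Theorem 19.** *Given $d$, $r$ and $\theta\in(0,1)$, there are $\varepsilon_0>0$, $\ell_1$ and $T_1$ with the following property. On any device with noise of range $r$ and strength at most $\varepsilon_0$, every program of $\mathcal U_\theta$ of length $T$ is simulated at scale $\ell_1$ by a program of length $T_1T$.*

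*Proof.* *Finitely many templates.* The set $\mathcal K=\{\Delta_\theta^{\otimes2}g:g\in\Gamma_2\}$ is compact, and its members are $\theta^2$-positive. For $K\in\mathcal K$, apply Corollary 10 with $\eta=0$, and rewrite the reference gates as basic gates by Fact 2(2). We obtain a noiseless circuit with tunable coins. Its channel $H(w)$ extends to a homeomorphism, and $H^{-1}(K)\in[-\frac12,\frac12]^{\mathcal I}$.

Choose $s_K>0$ such that $H^{-1}$ sends the ball of radius $2s_K$ around $K$ into $[-1,1]^{\mathcal I}$. Finitely many of the balls of radius $s_K$ cover $\mathcal K$. Call the corresponding circuits *templates*.

*Separation.* Store the wire $x$ of $\mathcal U_\theta$ at the site $\ell_1x$, and let $J$ consist of the other sites of its cube. Consider one layer of the given program. To a pair $\{x,y\}$ assign the segment from $\ell_1x$ to $\ell_1y$. To a single site $x$ assign the segment of length $\ell_1/2$ that leaves $\ell_1x$ in the first coordinate direction, and replace its gate $g$ by $g\otimes\mathrm{id}$. Distinct segments are at distance at least $\ell_1/2$.

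Take $\ell_1$ large and even. On each segment, run a template whose ball contains the required channel $K'\in\mathcal K$. Route it by swaps, with the two ends of the segment as inputs and outputs, and pad all the templates to a common length $T_1$. The first layer overwrites every site except the ends of the segments. Every site outside the segments is reset at *every* layer.

The noise that follows one layer has a radius of influence bounded in terms of $d$ and $r$. For large $\ell_1$, the sites, gates and noise channels that can influence one segment are thus disjoint from those that can influence another. All these sites, apart from the segment itself, have just been reset. So each noisy layer acts on the union of the segments as a tensor product of channels, one for each segment. Each factor depends only on the gates of its segment, and on its direction and its position modulo $2r+1$.

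*Calibration.* It follows that the ends of a segment undergo a channel $\widetilde H(w)$, which depends continuously on the coins of that segment only. It satisfies $\|\widetilde H(w)-H(w)\|=O(\varepsilon_0)$. Choose $\varepsilon_0$ so that this is at most $s_K$ for every template. Then

$$w\mapsto H^{-1}\bigl(K'+H(w)-\widetilde H(w)\bigr)$$

is a continuous map from $[-1,1]^{\mathcal I}$ to itself. By Brouwer's theorem it has a fixed point, and at that point $\widetilde H(w)=K'$.

Use the same solution in identical situations, so that the program is periodic. The resulting program $B$ and the given program $A$ satisfy $\mathrm{tr}_JB=A\,\mathrm{tr}_J$. This implies (2) for any $\tau$. ∎

## 6 Universality

### 6.1 Negative results

**Proposition 20.** *If a program of a device with noise $\Delta_\varepsilon$, $0<\varepsilon<1$, simulates $A$ at scale $\ell$, then $A$ has noise floor $\varepsilon^{\ell^d}$.*

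*Proof.* By (2), $A$ is obtained by appending $\tau$, running the program and discarding $J$. On each cube, the last two operations form the channel $\mathrm{tr}_J\,\Delta_\varepsilon^{\otimes\ell^d}$. With probability $\delta=\varepsilon^{\ell^d}$ the whole cube is randomized, and then $L$ is maximally mixed. So this channel is $\delta$-positive, and (1) writes it as $N_\delta K'$. Everything that precedes $N_\delta$ is an automaton. ∎

In particular, if the floors of $A$ are all at most $\delta$, each simulated cell occupies at least $\log(1/\delta)/\log(1/\varepsilon)$ wires. The overhead in Theorem 7 is thus optimal up to the exponent.

**The noise must be known.** Suppose that one program, with one identification and one $\tau$, simulates $A$ for infinitely many depolarizing rates $\varepsilon$. Each finite marginal of the left-hand side of (2) is a polynomial in $\varepsilon$, so the equality also holds at $\varepsilon=1$. Then $A$ is white noise.

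**Full support is not enough.** In [1], an automaton is called *noisy* if it can reach every configuration in one step. This is weaker than having a floor. Draw independent fair bits $s_i$, and let cell $i$ output $(s_i\oplus s_{i+1},\,s'_i)$, where $s_i'$ is $s_i$ flipped independently with probability $\frac14$. Every pattern has positive probability.

Take the all-zero pattern on $[-n,n]$, and change the first bit of cell $0$. The probability is multiplied by

$$\frac{3^{n+1}+3^n}{3^{2n+1}+1},$$

which tends to $0$. With a floor $\delta$, this ratio would be at least $\delta/4$. So no depolarizing device with $\varepsilon>0$ simulates this noisy automaton.

### 6.2 Positive results

*Proof of Theorem 7.* Let $A=N_\delta G$. We may assume that $\delta$ is smaller than any constant depending on the numbers of layers and wires of $G$.

Include the working wires in the cells. Let the first layer begin by initializing them, and let the last layer end by applying $\Omega$ to them. Then $A\otimes\Omega=N_\delta G_u\cdots G_1$, where the $G_i$ are layers and $N_\delta$ now acts on the enlarged cells.

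We spread the final noise over all the layers. Put $\delta_u=\delta$ and $\delta_{i-1}=\delta_i^3$, and define

$$K_1=N_{\delta_1}G_1,\qquad K_i=N_{\delta_i}\,G_i\,N_{\delta_{i-1}}^{-1}\quad(2\le i\le u).$$

Then $A\otimes\Omega=K_u\cdots K_1$. Each factor of $K_i$ acts on one or two cells, and is a TP map within $O(\delta_i^3)$ of a $\delta_i^2$-positive channel. By Fact 1, all these factors are $\kappa$-positive channels, with

$$\kappa=\tfrac12\,\delta_1^2=\tfrac12\,\delta^{2\cdot3^{u-1}}.$$

Apply Corollary 10 to each factor, after tensoring the one-cell factors with $\Omega$. Lay out the circuits by Lemma 14. This shows that $A$ is simulated by a program of $\mathcal U_\varepsilon$ for every $\varepsilon\le\kappa^{2a+1}/k$. The scale is $O(1)$ and the length is $O(\log^4(1/\delta))$.

Take $\varepsilon=\theta_0^{2^p}$, where $p$ is the least integer for which this inequality holds. Then $2^p=O(\log(1/\delta))$. Applying Theorem 18 $p$ times yields a program of $\mathcal U_{\theta_0}$ that simulates $A$. This multiplies the scale by $\ell_0^p$ and the length by $T_0^p$. Both factors are polynomial in $2^p$, with exponents depending only on $d$.

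Finally, apply Theorem 19 with $\theta=\theta_0$. Its threshold $\varepsilon_0$ depends only on $d$ and $r$. ∎

*Proof of Theorem 8.* The noise $\Delta_\varepsilon$ has range $0$ and strength at most $2\varepsilon$. Combine Theorem 7 with Proposition 20, and use the remark after (1) for correlation-free CA. ∎

Some remarks:

1. *Arbitrary classical alphabets.* Suppose that $A$ has a floor and alphabet $\Sigma$. Choose a surjection $\varphi:\{0,1\}^q\to\Sigma$, and let $\iota$ draw a uniform preimage of each symbol. Then $\iota A\varphi$ has a floor by (1), and $\varphi$ maps the law of its diagram to that of $A$. So the diagram of $A$ is again exactly a blockwise function of the diagram of the device.
2. *Circuits.* The proofs replace gates one at a time, and use periodicity only to make the program periodic. They apply equally to any nearest-neighbour circuit with noise $\Delta_\delta$ after each layer. The overhead does not depend on its size or depth.
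3. *Read-out.* At each level of the quantum construction, the observable $Z$ of a wire $L$ is a function of the observables $Z$ of the level below, because the outer code is CSS. Measuring all the physical qubits and decoding classically thus gives an exact sample of the target's output distribution.

## 7 Open Problems

The results above leave several questions.

- Is the threshold for exact simulation equal to the threshold for approximate fault tolerance?
- Which automata can a noisy device simulate with finitely many kinds of coins? Are arithmetic conditions like those of [1] the only further obstruction?
- Can the number of wires per simulated cell be brought down to the lower bound, of order $\log(1/\delta)$?
- Does Theorem 7 still hold if a reset may retain a trace of the previous state?
- In dimension one, is it decidable whether a stochastic CA has a noise floor?
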